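\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
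\DeclareMathOperator{\Gor}{Gor}
\DeclareMathOperator{\CI}{CI}
\DeclareMathOperator{\Pic}{Pic}

\title[E-polynomials of Hilbert function strata]{E-polynomials of Hilbert function strata in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hilbert function strata of the Hilbert scheme of points of $\PP^2$ do not all have polynomial point count. We prove the same for the varieties of Gorenstein ideals, graded or local, and of graded complete intersections, in three variables and with fixed Hilbert function. In each case we stratify by means of a plane cubic and express a coefficient of the $E$-polynomial through cusp forms for $\SL(2,\ZZ)$. It follows that the cell decompositions known in two variables do not extend to three.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\CC[x,y,z]$, and let $I\subset S$ be a homogeneous ideal. Its {\it Hilbert function} is
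 $$
 H_I(i)=\dim (S/I)_i .
 $$
For a subscheme $Z\subset \PP^2$ we write $I_Z$ for its saturated ideal, $\cI_Z$ for its ideal sheaf, and $H_Z=H_{I_Z}$. Fixing the Hilbert function produces three classical parameter spaces. The first is the stratum
 $$
 \Hilb^H(\PP^2)=\{Z\in \Hilb^n(\PP^2) \,|\, H_Z=H\}
 $$
of the Hilbert scheme of $n$ points, which is smooth and connected \cite{Go2}. The second is the variety $\Gor(T)$ of homogeneous ideals $I$ such that $S/I$ is Artinian Gorenstein and $H_I=T$. It is irreducible \cite{Di} and smooth \cite{Kl}. Its local version $\Gor^{loc}(T)\subset \Hilb^n(\CC^3)$ consists of the Gorenstein subschemes supported at the origin with Hilbert--Samuel function $T$. The third is the variety $\CI(d_1,d_2,d_3)$ of ideals generated by a regular sequence of forms of degrees $d_1,d_2,d_3$.

These varieties are defined over $\ZZ$. The problem we consider is whether their numbers of points over $\FF_q$ are polynomials in $q$, and whether they decompose into affine cells.

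In two variables the strata behave well. The graded and the punctual Hilbert function strata are smooth \cite{Ia1} and have cell decompositions \cite{Gt}. The scheme $\Hilb^n(\PP^2)$ has one too \cite{ES}. In many variables one finds arbitrary singularities \cite{Er,Je} and irrational components \cite{FPS}. Graffeo, Monavari, Moschetti and Ricolfi \cite{GMMR} ask which punctual Hilbert schemes have a class, in the Grothendieck ring of varieties, that is a polynomial in $\LL=[\CC]$. Using the Hilbert--Samuel stratification, they show that this is so for at most $8$ points; see \cite{Zh} for earlier computations in three variables. The spaces above are smooth and unirational, by the Hilbert--Burch and Buchsbaum--Eisenbud theorems, so the pathologies of \cite{Er,Je,FPS} do not occur for them. To our knowledge, none of them was known to have a non-polynomial count.

We answer the problem in the negative for all of them, by computing part of the $E$-polynomial. Put $q=uv$, and write the $E$-polynomial of a variety $X$ as
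 \begin{equation}\label{eqn:level}
 e(X)=e_0(X)+\sum_{\ell\geq 1} e_\ell(X)\,(u^\ell+v^\ell), \qquad e_\ell(X)\in \ZZ[q].
 \end{equation}
We say that $X$ has {\it level at most $r$} if $e_\ell(X)=0$ for $\ell>r$. A variety with polynomial count has level $0$ \cite{Ka}.

We choose Hilbert functions for which each ideal determines a plane cubic $C$. For smooth $C$, the number of ideals involves the inverse of the zeta function of $C$, and hence high powers of the trace of Frobenius. Sums of such powers over all elliptic curves produce cusp forms. This goes back to Birch \cite{Bi} and Deligne \cite{De1}, and it is the source of the odd cohomology of $\overline{\cM}_{1,11}$; see \cite{Ge}. For singular $C$ we do not compute the contribution. We bound its level by a number of moduli, which is enough to rule out cancellation.

Let $s_k$ be the dimension of the space of cusp forms of weight $k$ for $\SL(2,\ZZ)$, so that $s_k>0$ exactly when $k=12$ or $k\geq 16$ is even. Let
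 $$
 g(q)=e(\PGL(3,\CC))=q^8-q^6-q^5+q^3 .
 $$
For $m\geq 1$ and $d\geq m+4$, consider the union of Hilbert function strata
 $$
 X_{m,d}=\{Z\in \Hilb^{3d+m}(\PP^2) \,|\, H_Z(i)=3i+m \text{ for } i=d-1,\,d\}.
 $$
For $m\geq 10$ and $j\geq m+1+\lceil m/3\rceil$, put $H_m(0)=1$, $H_m(i)=\min(3i,m)$ for $i\geq 1$, and
 $$
 T_{m,j}(i)=\min(H_m(i),H_m(j-i)), \qquad 0\leq i\leq j.
 $$
For example, $T_{10,15}=(1,3,6,9,10,10,10,10,10,10,10,10,9,6,3,1)$. We prove the following.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[]
\item The variety $X_{m,d}$ has level at most $m+2$, and
 $$
 e_{m+2}(X_{m,d})=s_{m+3}\, g(q).
 $$
\item The variety $\Gor(T_{m,j})$ has level at most $m+1$, and
 $$
 e_{m+1}(\Gor(T_{m,j}))=s_{m+2}\, g(q).
 $$
Moreover, $e(\Gor^{loc}(T_{m,j}))$ equals $e(\Gor(T_{m,j}))$ times a power of $q$.
\item For $4\leq b\leq c$,
 $$
 e_{11}(\CI(3,b,c))=\begin{cases} -q^{6b-24}\, g(q) & \text{if } b=c,\\
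 -q^{6b-23}(q+1)\, g(q) & \text{if } b<c. \end{cases}
 $$
\end{enumerate}
\end{thm}

Taking $m=9,13,17$ in part (1), and applying Katz's theorem as recalled in Section \ref{sec:hodge}, we obtain:

\begin{cor}\label{cor:main}
For $n=48$, and for every $n\geq 78$, some Hilbert function stratum of $\Hilb^n(\PP^2)$ does not have polynomial count. Neither do $\Gor(T_{m,j})$ and $\Gor^{loc}(T_{m,j})$ when $m=10$ or $m\geq 14$ is even, nor $\CI(3,b,c)$ when $4\leq b\leq c$. In all these cases the count is not polynomial even on the prime powers $q\equiv 1 \pmod M$, for any $M$. The class in the Grothendieck ring is not a polynomial in $\LL$, and there is no decomposition into affine cells.
\end{cor}

\section{Hodge structures and the level of an $E$-polynomial}\label{sec:hodge}

In this section we fix notation and prove the bound used for singular cubics. Varieties may be reducible or empty, and carry their reduced structure.

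For a complex variety $X$, let $h_c^{k,p,p'}(X)$ be the Hodge numbers of the mixed Hodge structure on $H^k_c(X,\QQ)$ \cite{De2}. They vanish unless $0\leq p,p'\leq \dim X$. The $E$-polynomial
 $$
 e(X)=\sum_{k,p,p'} (-1)^k h_c^{k,p,p'}(X)\, u^pv^{p'}
 $$
factors through the Grothendieck ring of varieties. It is symmetric in $u$ and $v$, so it has the form (\ref{eqn:level}). Saito's theory \cite{Sa} defines in the same way $e(X,\mathbb{W})$ for a polarizable variation of Hodge structure $\mathbb{W}$ on a smooth $X$.

We pass from point counts to $E$-polynomials by a theorem of Katz \cite[Theorem 6.1.2]{Ka}. Let $X_1,\ldots,X_r$ be separated schemes of finite type over a finitely generated ring $R\subset \CC$, and let $\psi_i\in \ZZ[q]$. Then
 \begin{equation}\label{eqn:katz}
 \sum_i \psi_i(q)\,|X_i(\FF_q)|=0 \text{ for all } R\to \FF_q
 \quad \Longrightarrow \quad \sum_i \psi_i(uv)\,e(X_i)=0 .
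 \end{equation}
With $R=\ZZ[1/M,\exp(2\pi\sqrt{-1}/M)]$, this shows that a scheme over $\ZZ$ whose count is polynomial for $q\equiv 1\pmod M$ has level $0$.

Call $X$ {\it Tate} if $h_c^{k,p,p'}(X)=0$ whenever $p\neq p'$. The K\"unneth formula and the usual exact sequences give the following rules.
\begin{itemize}
\item Products and finite quotients of Tate varieties are Tate.
\item If $Y\subset X$ is closed and two of $X$, $Y$, $X-Y$ are Tate, so is the third. Hence a vector space minus finitely many linear subspaces is Tate.
\item For an affine bundle or a principal $\CC^*$-bundle, the total space is Tate if and only if the base is.
\end{itemize}

\begin{defn}
Let a connected linear algebraic group $G$ act on a variety $B$. We say that $B$ {\it has at most $r$ moduli} if, in every irreducible invariant locally closed subset of $B$, the generic orbits have codimension at most $r$.
\end{defn}

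If $B\to B'$ is equivariant with fibers of dimension at most $m$, and $B'$ has at most $r$ moduli, then $B$ has at most $r+m$ moduli.

\begin{lem}\label{lem:moduli}
Let $X\to B$ be a $G$-equivariant morphism whose fibers are Tate. If $B$ has at most $r$ moduli, then $X$ has level at most $r$.
\end{lem}

\begin{proof}
By Rosenlicht's theorem and additivity, we may assume that there is a geometric quotient $Q=B/G$, with $\dim Q\leq r$. Let $\pi:X\to Q$ be the composite map.

We first check that the fibers of $\pi$ are Tate. Each has the form $(G\x Y)/K$, where $K$ is the stabilizer of a point of $B$ and $Y$ is the fiber over that point. This is a finite quotient of $(G\x Y)/K^\circ$, which is a bundle over $G/K^\circ$ with fiber $Y$. The monodromy on $H_c^*(Y)$ is trivial because $K^\circ$ is connected. The cohomologies of $G$ and $BK^\circ$ have only types $(p,p)$ by \cite[\S 9.1]{De2}. So the fibration $G\to G/K^\circ\to BK^\circ$ and Poincar\'e duality show that $G/K^\circ$ is Tate. The Leray spectral sequence now proves the claim.

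After stratifying $Q$, we may assume that it is smooth and that each $R^k\pi_!\QQ$ is a graded polarizable admissible variation of mixed Hodge structure \cite{Sa}. Then $e(X)$ is a signed sum of terms $e(Q,\mathbb{W})$, where $\mathbb{W}$ runs over the weight graded pieces. Each $\mathbb{W}$ has a single Hodge type $(p,p)$. Its monodromy preserves a lattice and a definite form, so it is finite. Therefore $H^*_c(Q,\mathbb{W})$ is a direct summand of a sum of copies of $H_c^*(Q')(-p)$, for a finite \'etale cover $Q'\to Q$. Since $\dim Q'\leq r$, the lemma follows.
\end{proof}

\section{$E$-polynomials of families over the space of smooth cubics}\label{sec:cubics}

Let $U\subset \PP^9$ be the space of smooth plane cubics. Its complement is a finite union of $\GL(3,\CC)$-orbits, and every component of a singular cubic is rational. For a variety $X$ with a morphism to $\PP^9$, we write $X=X^{sm}\sqcup X^{sing}$ for the parts over $U$ and over $\PP^9-U$.

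Let $C\in U(\FF_q)$, and write $N=|C(\FF_q)|=q+1-a$. Summing over the effective divisors $D$ defined over $\FF_q$, we have
 $$
 \zeta(t)=\sum_D t^{\deg D}=\frac{P(t)}{(1-t)(1-qt)}, \qquad P(t)=1-at+qt^2 .
 $$
Define $w_k\in \ZZ[q,a]$ by $1/P(t)=\sum_{k\geq 0} w_kt^k$. Then $w_k$ is monic of degree $k$ in $a$, and $w_{k+1}=aw_k-qw_{k-1}$.

Let $\mu$ be the M\"obius function on effective divisors, and let $\mu_k=\sum_{\deg D=k}\mu(D)$. Since $1/\zeta(t)=1-Nt/P(t)$, we get $\mu_k=-Nw_{k-1}$ for $k\geq 1$. More precisely, for each line bundle $L$ of degree $k\geq 1$,
 \begin{equation}\label{eqn:mu}
 \sum_{D\in |L|}\mu(D)=-w_{k-1}.
 \end{equation}
Indeed, the $N$ complete linear systems of a given positive degree all have the same size. So $\sum_D \chi(D)t^{\deg D}=1$ for every character $\chi$ of $\Pic(C)$ that is non-trivial on $\Pic^0(C)$. The inverse series $\sum_D \mu(D)\chi(D)t^{\deg D}$ is then also $1$. Hence the sum in (\ref{eqn:mu}) depends only on $k$, and equals $\mu_k/N$.

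\begin{lem}\label{lem:cusp}
Let $X$ be a separated scheme of finite type over $\ZZ$. Suppose that there are finitely many $\phi_k\in\ZZ[q]$ such that, for all $q$ prime to $6$,
 $$
 |X(\FF_q)|=\sum_{C\in U(\FF_q)}\ \sum_k \phi_k(q)\,w_k .
 $$
Then $e_{k+1}(X)=-s_{k+2}\,\phi_k(q)\,g(q)$ for all $k\geq 0$.
\end{lem}

\begin{proof}
Let $\pi:\cC\to U$ be the universal cubic, let $\cC^k$ be its $k$-th fiber power, and let $\VV=R^1\pi_*\QQ$. Rewrite $\sum \phi_kw_k$ as $\sum \psi_k(q)N^k$. As $\sum_C N^k=|\cC^k(\FF_q)|$, Formula (\ref{eqn:katz}) gives $e(X)=\sum\psi_k(q)\,e(\cC^k)$. By the K\"unneth formula,
 $$
 e(\cC^k)=e\big(U,(\QQ-\VV+\QQ(-1))^{\ox k}\big).
 $$
The decomposition $\VV\ox \Sym^k\VV=\Sym^{k+1}\VV\oplus \Sym^{k-1}\VV(-1)$ matches the recursion for the $w_k$. Therefore
 $$
 e(X)=\sum_k \phi_k(q)\, e(U,\Sym^k\VV).
 $$

Let $Y(3)$ be the curve of smooth members of the Hesse pencil, and let $\Gamma=(\ZZ/3)^2\rtimes \SL(2,\FF_3)\subset\PGL(3,\CC)$ be the Hessian group. Then
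 $$
 U=(\PGL(3,\CC)\x Y(3))/\Gamma .
 $$
We take the invariant part of the $\Gamma$-equivariant $E$-polynomial of the product, as in \cite[Section 2]{LM}. The group $\Gamma$ acts on $\PGL(3,\CC)$ by translations, hence trivially on its cohomology. The subgroup $(\ZZ/3)^2$ acts trivially on $Y(3)$ and on $\VV$, and $[Y(3)/\SL(2,\FF_3)]=\cM_{1,1}$. So
 $$
 e(U,\Sym^k\VV)=g(q)\, e(\cM_{1,1},\Sym^k\VV).
 $$
The last factor is $q$ for $k=0$, and it is $0$ for odd $k$. For even $k>0$, the Eichler--Shimura isomorphism \cite{De1,Zu,Ge} gives
 $$
 e(\cM_{1,1},\Sym^k\VV)=-1-s_{k+2}\,(u^{k+1}+v^{k+1}).
 $$
The lemma follows.
\end{proof}

\section{$E$-polynomial of the variety of complete intersections}\label{sec:ci}

We begin with part (3) of Theorem \ref{thm:main}, where the cubic is simply a generator of the ideal. Fix $4\leq b\leq c$ and write $\CI=\CI(3,b,c)$. Each ideal $(f,f_1,f_2)$ in $\CI$ contains a unique cubic $C=\{f=0\}$.

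\subsection{The smooth cubics}
Let $C\in U(\FF_q)$. We count the pairs $(f_1,f_2)$ in $H^0(\cO_C(b))\x H^0(\cO_C(c))$ with no common zero. Both sections must be non-zero, so by M\"obius inversion the number is
 $$
 \sum_D \mu(D)\,\big(q^{h^0(\cO_C(b)(-D))}-1\big)\big(q^{h^0(\cO_C(c)(-D))}-1\big).
 $$
Put $Q=q^{3(c-b)}$. Let $Q'=Q$ if $b<c$, and $Q'=q$ if $b=c$. The divisors that contribute are those of degree less than $3b$, and those in $|\cO_C(b)|$. By Riemann--Roch and (\ref{eqn:mu}), the sum equals
 $$
 \sum_{i=1}^{3b}\mu_{3b-i}\,(q^i-1)(Qq^i-1)-w_{3b-1}\,(q-1)(Q'-1).
 $$
This is the coefficient of $t^{3b}$ in
 $$
 \frac{(q-1)t}{P(t)}\left(\frac{qQ(1-t)}{1-q^2t}-Q'\right).
 $$
Each ideal comes from $q(q-1)(q^2-1)$ pairs if $b=c$, and from $(q-1)^2Q$ pairs if $b<c$. So the number of ideals with cubic $C$ is the coefficient of $t^{3b}$ in
 $$
 \frac{t^2}{P(t)(1-q^2t)} \quad \text{if } b=c, \qquad\qquad
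 \frac{t(1+qt)}{P(t)(1-q^2t)} \quad \text{if } b<c.
 $$
In the notation of Lemma \ref{lem:cusp}, we have $\phi_{10}=q^{6b-24}$ in the first case and $\phi_{10}=q^{6b-23}(q+1)$ in the second. Since $s_{12}=1$,
 \begin{equation}\label{eqn:ci}
 e_{11}(\CI^{sm})=-\phi_{10}(q)\,g(q).
 \end{equation}

\subsection{The singular cubics}
Here we reduce to binary forms. Let $\fc$ be an effective divisor of degree at most $2$ on $\PP^1$, and let $R=\cO_\fc$. Trivialize $\cO(1)$ along $\fc$, so that every binary form has a restriction in $R$. Forms of negative degree are zero.

\begin{lem}\label{lem:binary}
Let $\kappa\in R^2$ be a pair generating the unit ideal. The variety $Y_{\beta,\gamma}$ of pairs of binary forms of degrees $\beta,\gamma$, with no common zero and with restriction $\kappa$, is Tate.
\end{lem}

\begin{proof}
Let $V'$ be the set of non-zero pairs of degrees $\beta,\gamma$ with restriction in $R^*\kappa$. Let $Y'_{\beta,\gamma}\subset V'$ consist of those with no common zero. Let $D_k$ be the set of non-zero forms of degree $k$ with restriction in $R^*$. Both $V'$ and $D_k$ are vector spaces minus finitely many subspaces, so they are Tate.

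Multiplication maps $(D_k\x Y'_{\beta-k,\gamma-k})/\CC^*$ properly and bijectively onto the locus in $V'$ where the greatest common divisor has degree $k$. By induction on the degrees, these loci are Tate for $k\geq 1$. Hence their complement $Y'_{\beta,\gamma}$ is Tate. This finishes the case $\fc=0$.

Let $\fc\neq 0$. The pairs with restriction exactly $\kappa$ form an affine space, possibly empty. Stratify it in the same way. The stratum of index $k\geq 1$ is the proper bijective image of
 $$
 \{(\delta,y)\in D_k\x Y'_{\beta-k,\gamma-k} \,|\, (\delta y)|_\fc=\kappa\}/\CC^* .
 $$
For given $y$, the condition prescribes $\delta|_\fc$. Forms of degree $k\geq1$ surject onto $R$, so the set in braces is an affine bundle over $Y'_{\beta-k,\gamma-k}$. These strata are therefore Tate, and so is their complement $Y_{\beta,\gamma}$.
\end{proof}

Let $Y$ be the variety of triples $(C,f_1,f_2)$, where $C$ is a singular cubic and $(f_1,f_2)\in S_b\x S_c$ have no common zero on $C$. Over $\FF_q$, every ideal in $\CI^{sing}$ comes from the same number of triples, and this number is a non-zero polynomial in $q$. By (\ref{eqn:katz}), it is enough to bound the level of $Y$.

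Let $C_0$ be the reduced curve of $C$, and let $K\subset C_0$ be the subscheme defined by the conductor. It has length at most $3$. The normalization of $C_0$ is a disjoint union of copies of $\PP^1$. By adjunction, the preimage of $K$ has degree at most $2$ on each of them. Send $(C,f_1,f_2)$ to $(C,(f_1,f_2)|_K)$. Over each orbit of singular cubics, the target is a vector bundle of rank at most $6$, so it has at most $6$ moduli.

A section of $\cO_{C_0}(b)$ is a section on the normalization together with a compatible section on $K$. Every such section lifts to $S_b$, and likewise in degree $c$. So each non-empty fiber of our map is an affine bundle over a product of varieties as in Lemma \ref{lem:binary}. By Lemma \ref{lem:moduli}, $Y$ has level at most $6$.

Thus $e_{11}(\CI^{sing})=0$, and (\ref{eqn:ci}) proves part (3) of Theorem \ref{thm:main}.

\section{$E$-polynomial of the Gorenstein strata}\label{sec:gor}

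For the remaining two families we use Macaulay's bound together with Gotzmann's persistence and regularity theorems \cite{Go1}, in the following form.

\begin{lem}[Gotzmann]\label{lem:gotz}
Let $p$ be the Hilbert polynomial of a subscheme of $\PP^2$, with Gotzmann number $r$, and let $k\geq r$. Let $I$ be a homogeneous ideal with $H_I(i)=p(i)$ for $i=k,k+1$. Then there is a unique subscheme $Y$ with Hilbert polynomial $p$ such that $I_i=(I_Y)_i$ for $i=k,k+1$. It depends algebraically on $I_k$. The ideal sheaf of any subscheme with Hilbert polynomial $p$ is $r$-regular.
\end{lem}

This holds over any field. We have $r=m$ for $p(i)=m$, and $r=m+3$ for $p(i)=3i+m$.

Write $T=T_{m,j}$. By Macaulay duality, an ideal in $\Gor(T)$ is the annihilator of a functional $F\in S_j^*$, unique up to a scalar. Its Hilbert function in degree $i$ is the rank of the pairing $S_i\x S_{j-i}\to\CC$ given by $F$. Let $W\subset S_j^*$ be the variety of these functionals, so that $e(W)=(q-1)\,e(\Gor(T))$.

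The next lemma is a special case of the theory of annihilating schemes of Iarrobino and Kanev \cite[Chapter 5]{IK}. For a finite scheme $Z$, call a functional on $H^0(\cO_Z(j))$ {\it non-degenerate} if it generates $H^0(\cO_Z(j))^*$ as an $\cO_Z$-module.

\begin{lem}\label{lem:apolar}
Over any field, $W$ is in bijection with the set of pairs $(Z,F)$, where $H_Z=H_m$ and $F$ is a non-degenerate functional on $H^0(\cO_Z(j))$.
\end{lem}

\begin{proof}
The bound on $j$ gives $T(i)=H_m(i)$ for $i\leq m+1$. Let $F\in W$, with annihilator $I$. Lemma \ref{lem:gotz} provides a unique $Z$ of length $m$ with $(I_Z)_m=I_m$. Since $I_Z$ is generated in degrees at most $m$, we have $(I_Z)_j\subset I_j$. So $F$ is a functional on $H^0(\cO_Z(j))$, and $I_Z\subset I$.

For $i\leq m$ we have $S_{m-i}I_i\subset I_Z$, and hence $I_i=(I_Z)_i$ because $I_Z$ is saturated. Thus $H_Z=H_m$. As $T(m)=m$, the pairing between $H^0(\cO_Z(m))$ and $H^0(\cO_Z(j-m))$ is perfect, which says that $F$ is non-degenerate.

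Conversely, take such a pair $(Z,F)$. If $j-i\geq \lceil m/3\rceil$, then $S_{j-i}$ surjects onto $H^0(\cO_Z(j-i))$, and the pairing on $S_i\x S_{j-i}$ has left kernel $(I_Z)_i$. This applies to all $i\leq j/2$, so $F\in W$ by symmetry. It also applies to $i=m$, so $F$ determines $Z$.
\end{proof}

Since $H_m(3)=9$, the scheme $Z$ lies on exactly one cubic $C$. This gives a morphism $W\to\PP^9$.

\subsection{The smooth cubics}
Let $C\in U(\FF_q)$. By Riemann--Roch, an effective divisor $D$ of degree $m$ on $C$ has $H_D=H_m$, unless $3\,|\,m$ and $D\in|\cO_C(m/3)|$. The number of non-degenerate functionals for $D$ is
 $$
 |\cO_D^*|=\sum_{D'\leq D}\mu(D')\,q^{\deg D-\deg D'} .
 $$
Its sum over all $D$ of degree $m$ is the coefficient of $t^m$ in $\zeta(qt)/\zeta(t)$. This is a polynomial in $q$ and $a$, of degree $m$ in $a$. Its leading term is read off from
 \begin{equation}\label{eqn:lead}
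 \frac{1-qat}{1-at}=1+(1-q)\sum_{k\geq 1}a^kt^k .
 \end{equation}
When $3\,|\,m$, the excluded divisors contribute, by (\ref{eqn:mu}),
 $$
 \sum_{k=0}^{m-1}\mu_k\,q^{m-k}\,\frac{q^{m-k}-1}{q-1}-w_{m-1},
 $$
which has degree less than $m$ in $a$. So Lemma \ref{lem:cusp} applies with $\phi_m=1-q$ and $\phi_k=0$ for $k>m$. Therefore $W^{sm}$ has level at most $m+1$, and
 $$
 e_{m+1}(W^{sm})=(q-1)\,s_{m+2}\,g(q).
 $$

\subsection{The singular cubics}\label{sec:gor-sing}
The subschemes of length $k$ supported at a given point of the plane form a variety of dimension $k-1$ \cite{Br}. Hence the subschemes of length at most $m$ supported on a given curve form a variety of dimension at most $m$. It follows that the variety of pairs $(C,Z)$, with $C$ a singular cubic and $Z\subset C$ of length $m$, has at most $m$ moduli under $\GL(3,\CC)$.

The fiber of $W^{sing}$ over $(C,Z)$ is either empty or the complement in $\CC^m$ of one hyperplane for each point of the support of $Z$. By Lemma \ref{lem:moduli}, $W^{sing}$ has level at most $m$. Adding the two parts and dividing by $q-1$, we find that $\Gor(T)$ has level at most $m+1$ and
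 $$
 e_{m+1}(\Gor(T))=s_{m+2}\,g(q).
 $$

\subsection{The local strata}
Let $n=\sum_i T(i)$. The Gorenstein locus of $\Hilb^n(\CC^3)$ is open, and it is smooth by the structure theorem of \cite{BE}; see \cite{Kl}. Dilations act on it, and $\Gor(T)$ is a connected component of the fixed locus. For one of the two directions of the action, the points with limit in $\Gor(T)$ are the subschemes supported at the origin whose associated graded algebra lies in $\Gor(T)$.

A local Artinian Gorenstein algebra with symmetric Hilbert--Samuel function has a Gorenstein associated graded algebra \cite[Proposition 1.7]{Ia2}. So this attracting set is $\Gor^{loc}(T)$. By \cite{BB}, it is a Zariski locally trivial bundle of affine spaces over $\Gor(T)$. This proves part (2) of Theorem \ref{thm:main}.

\section{$E$-polynomial of the Hilbert function strata of points in $\PP^2$}\label{sec:points}

We now prove part (1) of Theorem \ref{thm:main}. Write $X=X_{m,d}$. A scheme in $X$ does not lie on a cubic, but all of it except a residual scheme of length $m$ does. Decompositions of this kind are due to Davis \cite{Da}.

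For a cubic $C=\{f=0\}$ and a finite scheme $Z$, the {\it residual scheme} of $Z$ is defined by $(\cI_Z:f)$. We write $\cI_Z|_C=\cI_Z/f\cI_Z(-3)$.

\begin{lem}\label{lem:triples}
Over any field, $X$ is in bijection with the set of triples $(C,Z',\cJ)$, where $C$ is a cubic, $Z'$ has length $m$, and $\cJ\subset \cI_{Z'}|_C$ is a subsheaf of finite colength with
 $$
 H^0(\cJ(d))=H^1(\cJ(d))=0 .
 $$
The ideal sheaf $\cI_Z$ is the preimage of $\cJ$ in $\cI_{Z'}$, and $Z'$ is the residual scheme of $Z$.
\end{lem}

\begin{proof}
Let $Z\in X$. Lemma \ref{lem:gotz}, with $k=d-1$, gives a unique $Y\supset Z$ with Hilbert polynomial $3i+m$ and $(I_Y)_i=(I_Z)_i$ for $i=d-1,d$. Factoring out the divisorial part of $Y$, we get $\cI_Y=f\cI_{Z'}(-3)$, with $f$ a cubic and $Z'$ of length $m$.

Put $\cJ=\cI_Z/\cI_Y$. Since $H^1(\cI_Y(d))=0$, we have $H^0(\cJ(d))=0$. Since $Z$ has length $3d+m$, we have $\chi(\cJ(d))=0$. In particular $\cJ$ has no non-zero subsheaf of finite length. The subsheaves $f\cJ(-3)$ and $(\cI_Z\cap (f))/\cI_Y$ have finite length, so both vanish. The first vanishing gives $\cI_Z\subset \cI_{Z'}$, and the second gives $(\cI_Z:f)=\cI_{Z'}$.

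Conversely, take a triple, and define $Y$ and $Z$ as above. Then $\chi(\cJ(d))=0$ shows that $Z$ has length $3d+m$. Also $H^0(\cJ(i))=0$ for $i\leq d$. Hence $H_Z(i)=H_Y(i)=3i+m$ for $i=d-1,d$.
\end{proof}

\subsection{The smooth cubics}
Let $C\in U(\FF_q)$. For a finite scheme $Z'$, put $D'=Z'\cap C$ and $\ell(Z')=\deg D'$. The sheaf $\cI_{Z'}|_C$ has the same Euler characteristic as $\cO_C$. So it is the direct sum of $\cO_C(-D')$ and a torsion sheaf of length $\ell(Z')$.

The finite schemes $Z$ with residual scheme $Z'$ correspond to the invertible subsheaves of $\cI_{Z'}|_C$. Such a subsheaf is the graph of a map from $\cO_C(-D)$ to the torsion part, where $D=Z\cap C\geq D'$. Hence, for each divisor $D\geq D'$,
 \begin{equation}\label{eqn:residual}
 |\{Z \,|\, Z \text{ has residual scheme } Z',\ Z\cap C=D\}|=q^{\ell(Z')} .
 \end{equation}
The length of such a $Z$ is $|Z|=|Z'|+\deg D$.

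By Lemma \ref{lem:triples}, $Z$ is a point of $X$ over $C$ exactly when $|Z'|=m$, $\deg D=3d$ and $D\notin|\cO_C(d)|$. There are $N-1=q-a$ possible classes for $D$. Each contains $(q^{3d-\ell(Z')}-1)/(q-1)$ divisors $D\geq D'$. So the number of points of $X$ over $C$ is
 \begin{equation}\label{eqn:fiber}
 (q-a)\sum_{|Z'|=m}\frac{q^{3d}-q^{\ell(Z')}}{q-1}.
 \end{equation}

To evaluate the sum, take residual schemes of $Z'$ repeatedly. This produces a scheme $Z_0$ disjoint from $C$ and divisors $D_1\geq D_2\geq\cdots$, eventually zero, with $D_1=D'$. By (\ref{eqn:residual}), these data come from $q^{\deg D_2+\deg D_3+\cdots}$ schemes $Z'$. The differences $D_i-D_{i+1}$ are arbitrary effective divisors. With $A(t)=\sum_{Z_0}t^{|Z_0|}$, we obtain
 $$
 \sum_{Z'}t^{|Z'|}=A(t)\prod_{i\geq1}\zeta(q^{i-1}t^i), \qquad
 \sum_{Z'}q^{\ell(Z')}t^{|Z'|}=A(t)\prod_{i\geq1}\zeta(q^{i}t^i).
 $$
The first series counts the points of the Hilbert schemes of $\PP^2$. By \cite{ES} it is an element $G(t)\in\ZZ[q][[t]]$, independent of $C$. So (\ref{eqn:fiber}) is the coefficient of $t^m$ in
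 $$
 \frac{q-a}{q-1}\,G(t)\left(q^{3d}-\prod_{i\geq 1}\frac{\zeta(q^it^i)}{\zeta(q^{i-1}t^i)}\right).
 $$
The last factor vanishes at $q=1$, so this coefficient lies in $\ZZ[q,a]$. In the product, the coefficient of $t^k$ has degree at most $k$ in $a$, and the term $a^kt^k$ comes only from $i=1$. By (\ref{eqn:lead}), the polynomial (\ref{eqn:fiber}) has leading term $-a^{m+1}$.

Lemma \ref{lem:cusp} now shows that $X^{sm}$ has level at most $m+2$, and
 \begin{equation}\label{eqn:Xsm}
 e_{m+2}(X^{sm})=s_{m+3}\,g(q).
 \end{equation}

\subsection{The singular cubics}
The cubic may now be non-reduced, and $\cJ$ need not be invertible. We control $\cJ$ through a presentation. For a $3\x3$ matrix $M$ of linear forms with $\det M\neq 0$, define $\cL_M$ by
 $$
 0\to \cO_{\PP^2}(-2)^3\xrightarrow{\,M\,}\cO_{\PP^2}(-1)^3\to \cL_M\to 0 .
 $$
This sheaf is pure of dimension one and has no cohomology. Its length at the generic point of a component of $\{\det M=0\}$ is the multiplicity of that component.

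Conversely, every one-dimensional sheaf of multiplicity $3$ with no cohomology has such a presentation \cite[Proposition 1.11]{Be}. A presentation amounts to a basis of the generators and a basis of the relations. For the sheaf $\cJ(d)$ of Lemma \ref{lem:triples}, comparing generic lengths shows that $\det M$ is an equation of $C$.

Consider the following two varieties, taken as disjoint unions over the length of $Z_1$.
\begin{itemize}
\item $B$ consists of the pairs $(M,Z_1)$, where $C=\{\det M=0\}$ is a singular cubic and $Z_1$ is a scheme of length at most $m$ supported on $C$.
\item $\widetilde X$ consists of the quadruples $(M,Z_1,Z_0,\xi)$. Here $(M,Z_1)\in B$, the scheme $Z_0\subset\PP^2-C$ has length $m-|Z_1|$, and $\xi:\cL_M\to \cI_{Z_1}(d)|_C$ is surjective at every generic point of $C$.
\end{itemize}
The sheaves $\cI_{Z_1}|_C$ form a flat family, so the maps $\xi$ are parametrized by an open subset of a linear scheme over $B$. The group $G=\GL(3,\CC)^3$ acts on both varieties, through the rows of $M$, its columns and the variables.

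For $Z'=Z_0\sqcup Z_1$ we have $\cI_{Z'}|_C=\cI_{Z_1}|_C$. The source and the target of $\xi$ have equal generic lengths, and $\cL_M$ is pure. So $\xi$ is injective with cokernel of finite length. By Lemma \ref{lem:triples}, a point of $\widetilde X$ is therefore a point of $X^{sing}$ together with a presentation of $\cJ(d)$. This holds over finite fields too, and (\ref{eqn:katz}) gives
 \begin{equation}\label{eqn:tilde}
 e(\widetilde X)=e(\GL(3,\CC))^2\,e(X^{sing}).
 \end{equation}

We check the two hypotheses of Lemma \ref{lem:moduli} for $\widetilde X\to B$.

\begin{itemize}
\item {\it The fibers are Tate.} The fiber over $(M,Z_1)$ is the product of a Hilbert scheme of points of $\PP^2-C$ and the set of maps $\xi$. The surface $\PP^2-C$ is Tate, since the components of $C$ are rational. By \cite{GS}, the cohomology of its Hilbert scheme is a sum of Tate twists of the cohomology of products of its symmetric powers. So the first factor is Tate.

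At a generic point $\eta$ of $C$, the target of $\xi$ is free of rank one over the local ring $\cO_{C,\eta}$. So $\xi$ fails to be surjective there exactly when it vanishes modulo the maximal ideal, which is a linear condition. The second factor is thus a vector space minus at most three subspaces.

\item {\it The base has at most $m+1$ moduli.} The action of $\SL(3,\CC)^3$ on $\CC^3\ox\CC^3\ox\CC^3$ has a polynomial ring of invariants, with generators of degrees $6,9,12$. Each fiber of the quotient map contains finitely many orbits \cite{Vi,Nu}. The discriminant of $\det M$ is a non-zero homogeneous invariant. Hence, with finitely many exceptions, the $G$-orbits of matrices on which it vanishes map finite-to-one to a curve in the weighted projective plane $\PP(6,9,12)$. These matrices therefore have at most one modulus. As in Section \ref{sec:gor-sing}, the choice of $Z_1$ adds at most $m$.
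\end{itemize}

By Lemma \ref{lem:moduli} and (\ref{eqn:tilde}), $X^{sing}$ has level at most $m+1$. Together with (\ref{eqn:Xsm}), this shows that $X$ has level at most $m+2$ and that
 $$
 e_{m+2}(X_{m,d})=s_{m+3}\,g(q).
 $$
The proof of Theorem \ref{thm:main} is complete.

\begin{rem}
The Hilbert function of $Z\in X_{m,d}$ determines, and is determined by, that of its residual scheme. So $X_{9,13}\subset\Hilb^{48}(\PP^2)$ is a union of eight strata, one for each Hilbert function of nine points. We have computed the sum of their coefficients $e_{11}$. We have not determined which of the eight are non-zero, nor whether $48$ is the smallest length with a non-polynomial stratum.
\end{rem}

\begin{rem}
Corollary \ref{cor:main} does not decide the question of \cite{GMMR} for the whole punctual Hilbert scheme of $\CC^3$, or for its whole Gorenstein locus, since different strata could cancel. Such cancellation does take place in $\Hilb^n(\PP^2)$, which has level $0$ by \cite{ES}.
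\end{rem}

\end{document}
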